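# Exact recovery of the infall history of a Kerr black hole from gravitational waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether two different sets of particles falling into a black hole can emit the same gravitational waves. Hamaide and Torres gave an inversion for particles dropped radially from rest into a Schwarzschild black hole. We prove, in linear perturbation theory, that there is no degeneracy for any finite number of massive particles captured from infinity by a subextremal Kerr black hole, whatever their energies and angular momenta. At a single frequency, the radiation patterns of distinct orbits are linearly independent on every open patch of the sky. Given the spin parameter, an arbitrarily small patch and frequency band therefore determine the black hole mass, the number of particles, and every mass, orbit and infall time. The proof uses the asymptotics of the Teukolsky amplitudes at large multipole order. We also show that uniqueness fails for a single line of sight, and for continuous matter.

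## 1. Introduction

A stationary black hole shows an outside observer almost nothing of the matter that formed it. That matter radiated on its way in, however, so part of the record never crossed the horizon. Hamaide and Torres [1] proposed that information retrieval should begin with these gravitational waves (GWs). For particles falling radially from rest into a Schwarzschild black hole, they described how to extract masses, infall times and angles from the quasinormal modes of a noiseless signal.

Their method assumes the shape of the trajectory in advance. It leaves rotation to future work, and its treatment of particles that fall in simultaneously rests on numerical evidence. The underlying question is whether the map from infalling particles to waveforms is injective. We prove that it is, for arbitrary capture orbits around a rotating black hole. We work at real frequency and high multipole order, where the emission comes from far out along the orbits and can be computed analytically.

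In section 2 we state the results and compare them with earlier work. Section 3 sets up the perturbation problem, and section 4 derives the asymptotic formulas behind the inversion. Sections 5 and 6 recover the orbits, masses and times. Section 7 treats finite data and continuous matter.

## 2. Motivation & statement of the results

### 2.1 Histories and their waveforms

We set $G=c=1$ and use Boyer–Lindquist coordinates for a black hole of mass $M$ and spin parameter $|a|<M$. A *plunge* is a timelike geodesic that arrives from infinity and crosses the horizon. Its energy per unit mass is $E\ge1$. A *track* is a plunge up to translation in $t$, so a plunge is specified by its track and an infall time $t_0$, defined in section 3.2. A *history* is a non-empty finite set of distinct plunges carrying masses $\mu_j>0$.

To first order in $\mu_j/M$, and with no incoming radiation, the strain far away is

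$$h_+-ih_\times=\frac1r\int d\omega\,e^{-i\omega(t-r_*)}H(\omega,\theta,\phi),\tag{1}$$

where $r_*=r+2M\ln(r/2M)+o(1)$. Positive frequencies correspond to one circular polarization. Let $H_\gamma$ be the signal of a unit mass on the track $\gamma$ with $t_0=0$. By linearity and stationarity,

$$H=\sum_\gamma c_\gamma(\omega)H_\gamma,\qquad c_\gamma(\omega)=\sum_{j\text{ on }\gamma}\mu_je^{i\omega t_{0j}}.\tag{2}$$

In what follows $\mathcal O$ is any non-empty open set of directions.

**Theorem 1.** *Fix $M$, $a$ and $\omega>0$. The patterns $H_\gamma(\omega,\cdot)$ of any finite number of distinct tracks are linearly independent over $\mathbb C$ on $\mathcal O$.*

**Theorem 2.** *Fix $a$ and the spin axis, and let $\mathcal F$ be any bounded infinite set of positive frequencies. If two histories, on black holes of masses $M$ and $M'$, have the same $H$ on $\mathcal F\times\mathcal O$, then $M=M'$ and the histories are identical.*

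No bound on the number of particles and no genericity assumption is needed. Table 1 compares the scope with that of [1].

| | Reference [1] | This paper |
|---|---|---|
| Background | $a=0$, $M$ unknown | any known $a$, $M>\lvert a\rvert$ unknown |
| Orbits | radial, from rest, shape known | all plunges, shapes unknown |
| Simultaneous particles | numerical evidence | uniqueness proved |
| Data | surrounding sphere, quasinormal modes | any patch, any band, one polarization |

*Table 1. Scope of the two inversions.*

### 2.2 Earlier work on recovering sources

The forward problem for radial infall goes back to [2], and interference between several infalling bodies is discussed in [3]. Recent studies estimate source parameters from ringdown amplitudes [4] or find imprints of the orbit in late-time tails [5]. Reconstruction of motion from quadrupole radiation alone is highly degenerate [6]. The zero-frequency limit of the waveform is governed by the asymptotic momenta [7], but it does not depend on infall times and does not see particles that start from rest.

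Uniqueness theorems for moving point sources exist in electrodynamics [8] and acoustics [9], for trajectories in a bounded region. They do not transfer directly to bodies arriving from infinity: in flat space a massive particle on a geodesic does not radiate at all. We know of no earlier uniqueness theorem for particles captured by a black hole.

Several of our tools are borrowed. Daudé and Nicoleau [10] used large angular momentum at fixed energy to determine a black hole metric from scattering data. Our radial estimate is of Liouville–Green type [11]. For $E>1$, the decay rate we find reflects the pole of Weinberg's soft factor [7] at complex angles, and the accompanying logarithmic phase is familiar from [12]. Non-radiating sources, which appear in section 7, are a classical subject in electrodynamics [13].

## 3. From Kerr perturbations to GW data

Throughout, $x=r-M$ and $\nu=\ell+\frac12$. Constants $C$ and error terms may depend on $M$, $a$, $\omega$, the tracks and their weights, but never on $\ell$ or $m$. Estimates are for large $\ell$, and $\omega>0$ unless stated otherwise.

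### 3.1 Teukolsky equation

We use the Teukolsky formalism [14] as presented in section 2.1 of [15]. Put

$$\Delta=r^2-2Mr+a^2,\quad \Sigma=r^2+a^2\cos^2\theta,\quad K=(r^2+a^2)\omega-am,$$

and $\rho=(r-ia\cos\theta)^{-1}$, $\bar\rho=(r+ia\cos\theta)^{-1}$. The horizon is at $r=r_+$.

Let $f_{\ell m}={}_{-2}S_{\ell m}(\theta)e^{-im\phi}$ be the conjugated spheroidal harmonics, normalized on the sphere. They have spin weight $2$ and do not depend on $M$. For $a=0$ they are spin-weighted spherical harmonics, which we call $Y_{\ell m}$, with eigenvalue $(\ell-1)(\ell+2)$. Rotation adds the bounded term $-a^2\omega^2\cos^2\theta-4a\omega\cos\theta$ to the angular operator. By min–max, the eigenvalues are $A_{\ell m}=\nu^2+O(1)$.

With $\lambda=A_{\ell m}+a^2\omega^2-2am\omega$, the radial equation is

$$\Delta R''-\Delta'R'+\Big(\frac{K^2+4ixK}{\Delta}-8i\omega r-\lambda\Big)R=0.\tag{3}$$

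Let $R_{\ell m}$ be the solution proportional to $\Delta^2\exp(-i\int K\,dr/\Delta)$ at the horizon whose incoming part at infinity is $r^{-1}e^{-i\omega r_*}$. This normalization is possible because there are no purely outgoing modes of real nonzero frequency [16]. Up to a real numerical factor,

$$H=\frac1{i\omega^3}\sum_{\ell,m}Z_{\ell m}\overline{f_{\ell m}},\tag{4}$$

where the amplitudes $Z_{\ell m}$ are given below.

### 3.2 Source term

For a plunge with constants $E$, $L_z$ and Carter constant $Q$, define

$$P=E(r^2+a^2)-aL_z,\quad \mathcal K=Q+(L_z-aE)^2,\quad \mathcal R=P^2-\Delta(r^2+\mathcal K).$$

Both $P$ and $\mathcal R$ are positive on $[r_+,\infty)$, so $r$ parametrizes the orbit. Let $\hat{\mathbf r}$ be the unit vector with angles $(\theta,\phi)$. In Mino time $\chi=\int_r^\infty dr/\sqrt{\mathcal R}$, the geodesic equations give

$$\frac{dt}{d\chi}=\frac{(r^2+a^2)P}{\Delta}+a(L_z-aE\sin^2\theta),\qquad \hat{\mathbf r}=\mathrm{Rot}_z(\varpi)\,\hat{\mathbf y}(\chi).\tag{5}$$

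Here $\varpi=\int_0^\chi a(P/\Delta-E)\,d\chi$. The vector $\hat{\mathbf y}$ moves as a unit mass on the unit sphere in the potential $\frac12a^2(1-E^2)\cos^2\theta$, with energy $\frac12(Q+L_z^2)$. We write $\mathbf n=\hat{\mathbf y}(0)$ for the direction of arrival.

For $E>1$, put $v=\sqrt{1-E^{-2}}$ and $\beta=(3v^2-1)/v^3$. Expanding (5) at large $r$ gives

$$t=t_0-\frac xv-\beta M\ln\frac{x}{2M}+O(x^{-1}),\qquad \hat{\mathbf r}=\mathbf n+\frac{\mathbf b}{x}+O(x^{-2}),\tag{6}$$

with impact vector $\mathbf b\perp\mathbf n$. The triple $(E,\mathbf n,\mathbf b)$ fixes the initial data of $\hat{\mathbf y}$, and hence the track.

For $E=1$ the potential vanishes, so $\hat{\mathbf y}=\mathbf n\cos L\chi+\mathbf e\sin L\chi$, with $L^2=Q+L_z^2$ and a unit vector $\mathbf e\perp\mathbf n$. The track is fixed by $\mathbf n$ and $\mathbf L=L\,\mathbf n\times\mathbf e$. Since $\mathcal R=2Mr^3-L^2r^2+O(r)$,

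$$\begin{aligned}t&=t_0-\tfrac23(2M)^{-1/2}x^{3/2}+d_1x^{1/2}+O(x^{-1/2}),\\ \chi&=(2/M)^{1/2}x^{-1/2}+d_2x^{-3/2}+O(x^{-5/2}),\\ \varpi&=d_3x^{-3/2}+O(x^{-5/2}),\end{aligned}\tag{7}$$

where the real constants $d_i$ depend only on $M$, $a$ and $L$. Equations (6) and (7) define $t_0$. Apart from the logarithm, they are convergent series in $x^{-1}$ or $x^{-1/2}$, so they also hold for large complex $x$.

The amplitude of a unit mass is given by equations (25) and (29)–(31) of [15], which we regroup as

$$Z_{\ell m}=\int_{r_+}^\infty\frac{\Sigma\bar\rho^2}{\sqrt{\mathcal R}}\,e^{i\omega t}\,\mathcal D(R_{\ell m}f_{\ell m})\,dr,\tag{8}$$

$$\begin{aligned}\mathcal D={}&\mathcal N^2(\mathcal L_1-2ia\rho\sin\theta)\mathcal L_2+\mathcal W^2(D-2\rho)D\\&-2\mathcal N\mathcal W\big[(D-\rho-\bar\rho)\mathcal L_2+ia(\bar\rho-\rho)\sin\theta\,D\big].\end{aligned}\tag{9}$$

Here $D=\partial_r-iK/\Delta$, and $\mathcal L_s=-\bar\eth+a\omega\sin\theta$ acts on spin weight $s$, with $\bar\eth$ the usual spin-lowering operator. The orbit enters through

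$$\mathcal N=\frac{r^2+\mathcal K}{P+\sqrt{\mathcal R}},\qquad \mathcal W=\frac{d\theta}{d\chi}-\frac{iL_z}{\sin\theta}+iaE\sin\theta.$$

At infinity, (8) is an oscillatory integral with the standard regularization [17]. Appendix A shows that it equals a convergent integral along the following contour: the real axis from the horizon to a fixed large $x=x_3$, an arc of $|x|=x_3$, and any ray with $-\pi/2\le\arg x<0$.

The integrand has spin weight zero, since $\mathcal W$ and $\sin\theta$ count as weight $-1$. It can therefore be evaluated in any frame $g\in SO(3)$ whose third vector is $\hat{\mathbf r}$, which removes the coordinate singularities at the poles. Spin-weighted functions become functions of $g$, and we continue them to $SO(3,\mathbb C)$.

Let $\sigma=\ln\|g\|$, with the operator norm on $\mathbb C^3$. This is subadditive, and for a rotation about a real axis it is the modulus of the imaginary part of the angle. By (5)–(7) we can choose $g$ holomorphic at large $|x|$, with

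$$\sigma=O(|x|^{-1})\quad(E>1),\qquad \sigma\le L\,|\mathrm{Im}\,\chi|+O(|x|^{-3/2})\quad(E=1).\tag{10}$$

In this frame $\mathcal W$, $\sin\theta$, $\cos\theta$ and $\mathcal N^{\pm1}$ stay bounded. We take $x_3$ large enough that $\sigma\le1$.

### 3.3 Solutions at large multipole order

We first show that the spheroidal harmonics remain close to spherical ones at complex angles.

**Lemma 1.** *For $\alpha\in\mathbb C^{2\ell+1}$, $k=0,1,2$ and $\sigma\le1$,*

$$\Big|\bar\eth^k\sum_m\alpha_mf_{\ell m}\Big|+\ell\,\Big|\bar\eth^k\sum_m\alpha_m(f_{\ell m}-Y_{\ell m})\Big|\le C\ell^{k+1/2}e^{\ell\sigma}\|\alpha\|.\tag{11}$$

*Proof.* A normalized harmonic of degree $j$ is $\sqrt{(2j+1)/4\pi}$ times a matrix element, between unit vectors, of the spin-$j$ representation. By polar decomposition of $g$, that matrix element is at most $e^{j\sigma}$. Each $\bar\eth$ multiplies the norm by at most $j+1$.

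Write $f_{\ell m}=\sum_jb_jY_{jm}$. The bounded term in the angular operator changes the degree by at most 2, and $|j(j+1)-\ell(\ell+1)|\ge\ell$ for $j\ne\ell$. The eigenvalue equation thus gives

$$|b_j|\le\frac C\ell\max_{|j'-j|\le2}|b_{j'}|\qquad(j\ne\ell).$$

By induction $|b_j|\le(C/\ell)^{\lceil|j-\ell|/2\rceil}$, and we fix the sign so that $b_\ell=1+O(\ell^{-2})$. Different $m$ are orthogonal, so the same bounds, multiplied by $\|\alpha\|$, hold for the degree-$j$ part of $\sum_m\alpha_mf_{\ell m}$. Summing over $j$ gives (11). ∎

The radial functions have a common approximation, independent of $m$ and $a$. With principal branches, put $\xi=\omega x/\nu$, $s=\sqrt{1-\xi^2}$, $\kappa=2M\omega-2i$ and

$$\begin{aligned}U_\ell(x)&=C_\ell\Big(\frac{x}{\nu s}\Big)^{1/2}e^{\nu s}\Big(\frac{\xi}{1+s}\Big)^\nu e^{-\kappa\arcsin\xi},\\ C_\ell&=-4\omega^2(-i\omega)^{1/2}\,i^{-\nu}\nu^{-2}e^{(\pi-i)M\omega}(4M\omega/\nu)^{2iM\omega}.\end{aligned}\tag{12}$$

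The constant $C_\ell$ is chosen so that $U_\ell\sim x^{-2}e^{-i\omega r_*}$ as $x\to+i\infty$. Let $\Omega$ be the set of $x$ with $|x|\ge x_3$ and $|\arg x|\le\pi/2$ for which either $|\xi|\le\frac12$ or $|\arg x|\ge\pi/4$.

**Lemma 2.** *Let $x_3$ be large and fixed, and put $\varepsilon=1/\ell+\ell/|x|^2$. On $\Omega$, for $k\le2$,*

$$R_{\ell m}=xU_\ell\,e^{O(\varepsilon)},\qquad |D^kR_{\ell m}|\le C(1+\ell/|x|)^k|R_{\ell m}|.\tag{13}$$

*For real $r_+<r\le M+x_3$ we have $|D^kR_{\ell m}|\le(C/\ell)^\ell$.*

The proof is in Appendix B.

## 4. Inversion

Fix $\omega$, finitely many distinct tracks with $t_0=0$, and nonzero complex weights $c_j$. Let $Z_{\ell m}$ now denote the weighted sum of their amplitudes, and put $\|Z_\ell\|^2=\sum_m|Z_{\ell m}|^2$. Let $E=\max_jE_j$.

### 4.1 Filtering the signal along a great circle

For real orthonormal vectors $\mathbf n,\mathbf e$, let $\boldsymbol\zeta=\mathbf n-i\mathbf e$. Then $(\boldsymbol\zeta\cdot\hat{\mathbf r})^\ell$ is a spherical harmonic of degree $\ell$, with norm of order $\ell^{-1/4}$. For real $\hat{\mathbf r}$, we have $|\boldsymbol\zeta\cdot\hat{\mathbf r}|=1$ in the plane of $\mathbf n,\mathbf e$ and $|\boldsymbol\zeta\cdot\hat{\mathbf r}|<1$ elsewhere. Define coefficients $\alpha_m$ and the filtered signal $F_\ell$ by

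$$\bar\eth^2\sum_m\alpha_mY_{\ell m}=\nu^2(\boldsymbol\zeta\cdot\hat{\mathbf r})^\ell,\qquad F_\ell=\sum_m\alpha_mZ_{\ell m}.\tag{14}$$

The norm $\|\alpha\|$ is also of order $\ell^{-1/4}$.

Let $I_j$ be the integrand contributed to $F_\ell$ by a unit mass on track $j$. We apply Lemma 1 with the coefficient vectors $\alpha_mD^kR_{\ell m}$. Every term of (9) other than $\mathcal N^2\bar\eth^2$ has a bound smaller by a factor $\ell^{-1}+|x|^{-1}\le C\varepsilon$. Where $\varepsilon\le1$, we obtain

$$I_j=\nu^2\,\frac{x\Sigma\bar\rho^2\mathcal N^2}{\sqrt{\mathcal R}}\,U_\ell\,e^{i\omega t}\Big[(\boldsymbol\zeta\cdot\hat{\mathbf r})^\ell+O\big(\ell^{1/4}\varepsilon\,e^{\ell\sigma}\big)\Big].\tag{15}$$

If $\alpha$ is replaced by an arbitrary unit vector, the bracket is $O(\ell^{1/2}e^{\ell\sigma})$.

We also need a cruder bound, valid for both choices of $\alpha$ and on all of $\Omega$ in the lower half plane. Since $|1+s|\ge1$ and $|s|\le1+|\xi|$,

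$$|I_j|\le C^\ell|x|^C(|x|/\ell)^\ell\,e^{\omega|x|}\,|e^{i\omega t}|.\tag{16}$$

By (16) and Lemma 2, the real segment and the arc of the contour contribute at most $(C/\ell)^\ell$.

### 4.2 Particles with nonzero speed at infinity

**Proposition 3.** *Let $E>1$, with $v$ and $\beta$ as in (6). Suppose that the plane of $\mathbf n,\mathbf e$ contains no $\mathbf n_j$ other than $\pm\mathbf n$. Then*

$$F_\ell=\mathcal A_\ell\big[X_++(-1)^\ell X_-+o(1)\big],\qquad X_\pm=\sum_{E_j=E,\ \mathbf n_j=\pm\mathbf n}c_j\,e^{\pm\omega\,\mathbf e\cdot\mathbf b_j/Ev},\tag{17}$$

$$\mathcal A_\ell=4\omega^2(-1)^\ell\sqrt{\frac{2\pi}{\nu Ev}}\Big(\frac{E-1}{E+1}\Big)^{\nu/2}e^{(2-\beta)\pi M\omega/2}\,e^{i\vartheta_\ell}.\tag{18}$$

*Here $\vartheta_\ell+(2+\beta)M\omega\ln\nu$ is a real constant depending only on $M$, $\omega$ and $E$. Moreover $\|Z_\ell\|\le C\ell^{1/2}|\mathcal A_\ell|$.*

*Proof.* Use the ray $x=-i\nu z/\omega$ with $z>0$. By (6) and (7), $|e^{i\omega t}|\le Ce^{-\nu z/v}$ for every track. The bound (16) becomes $C^\ell|x|^Cz^\ell e^{-(1/v-1)\nu z}$. For small fixed $\delta$, everything outside the window $\delta\le z\le1/\delta$ therefore contributes at most $e^{-\ell}|\mathcal A_\ell|$.

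In the window $\varepsilon=O(1/\ell)$ and $s=\sqrt{1+z^2}$. For a track of energy $E$ we have $\ell\sigma=O(1)$, and the fraction in (15) is $[E^3v(1+v)^2x]^{-1}(1+O(1/\ell))$. Equations (6) and (12) give, with relative error $O(1/\ell)$,

$$U_\ell e^{i\omega t}=C_\ell(-i)^\nu\Big(\frac{-iz}{\omega s}\Big)^{1/2}(z+s)^{i\kappa}e^{-\pi\beta M\omega/2}\Big(\frac{\nu z}{2M\omega}\Big)^{-i\beta M\omega}e^{\nu\Phi(z)},$$

$$\Phi=s+\ln\frac z{1+s}-\frac zv.$$

We have $\Phi'=s/z-1/v$ and $\Phi''=-1/(z^2s)$. Thus $\Phi$ has a single nondegenerate maximum, at $z=Ev$ and $s=E$, where $e^{2\Phi}=(E-1)/(E+1)$.

If $\mathbf n_j=\pm\mathbf n$, then (6) shows that the bracket in (15) equals

$$(\pm1)^\ell e^{\pm\omega\,\mathbf e\cdot\mathbf b_j/z}+O(\ell^{-3/4}).$$

Otherwise $|\boldsymbol\zeta\cdot\mathbf n_j|<1$, and the bracket is $O(\ell^{-3/4})$. Tracks of lower energy carry an extra factor $e^{-\ell/C}$ from $e^{i\omega t}$, while their $e^{\ell\sigma}$ is $e^{o(\ell)}$, so they are negligible.

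Laplace's method now gives (17) and (18). The same estimates with an arbitrary unit vector $\alpha$ give the bound on $\|Z_\ell\|$. ∎

### 4.3 Particles falling from rest

Now suppose that all tracks have $E_j=1$. Label them so that $L=L_1$ is the largest of the $L_j$. Take $\boldsymbol\zeta=\mathbf n_1-i\mathbf e_1$, with any $\mathbf e_1\perp\mathbf n_1$ if $L=0$, and put $\hat{\mathbf L}=\mathbf n_1\times\mathbf e_1$. Let $J$ be the set of tracks with $\mathbf L_j=\mathbf L_1$ and $\mathbf n_j\perp\hat{\mathbf L}$.

**Proposition 4.** *There are numbers $\mathcal B_\ell$ such that*

$$F_\ell=\mathcal B_\ell\Big[\sum_{j\in J}c_j(\boldsymbol\zeta\cdot\mathbf n_j)^\ell+o(1)\Big],\qquad |\mathcal B_\ell|=\Big(\frac{eM\omega}{4\ell}\Big)^{\ell/3}e^{O(\ell^{2/3})},\tag{19}$$

*and $\|Z_\ell\|\le C\ell^{1/2}|\mathcal B_\ell|$.*

*Proof.* Put $x=x_0e^{-i\pi/3}z$ with $x_0=(\sqrt{2M}\,\nu/\omega)^{2/3}$. Using the functions $t,\chi,\varpi$ of track 1, define

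$$e^{\nu\Phi_\ell(z)}=U_\ell\exp\big[i\omega t-i\ell(L\chi+\hat L_z\varpi)\big].$$

On compact subsets of the sector $|\arg z|<\pi/12$ we have $\xi=O(\ell^{-1/3})$, so (7) and (12) give

$$\Phi_\ell(z)=\ln\frac{e\,\omega x_0}{2\nu}+\ln z-\tfrac23z^{3/2}+i\tau_\ell+O(\ell^{-1/3}),$$

with $\tau_\ell$ a real constant. By Cauchy's estimates this expansion can be differentiated. Hence $\Phi_\ell$ has a nondegenerate critical point $z_\ell=1+O(\ell^{-1/3})$.

Use the ray $z=z_\ell\varrho$ with $\varrho>0$. On any fixed window $\delta\le\varrho\le1/\delta$, the function $\mathrm{Re}\,\Phi_\ell$ is uniformly concave in $\varrho$, with its maximum at $\varrho=1$. Define

$$\mathcal B_\ell=\nu^2\int_{\rm window}(2Mx)^{-1/2}e^{\nu\Phi_\ell}\,dx.$$

By Laplace's method, $|\mathcal B_\ell|$ has the size stated in (19) and is comparable to the integral of the modulus of its integrand.

On the ray, (16) is at most $C^\ell\ell^{-\ell/3}|x|^C\varrho^\ell\exp(-\ell\varrho^{3/2}/C)$. For small $\delta$, the rest of the contour therefore contributes at most $e^{-\ell}|\mathcal B_\ell|$.

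In the window, $\varepsilon=O(\ell^{-1/3})$ and $\mathrm{Im}\,\chi\ge\ell^{-1/3}/C$. The fraction in (15) is $(2Mx)^{-1/2}(1+o(1))$. By (7), the differences from track 1 obey

$$t_j-t=O(\ell^{1/3}),\qquad \ell(\chi_j-\chi)=O(1),\qquad \ell(\varpi_j-\varpi)=O(1),$$

and all three are $o(1)$ when $L_j=L$. We compare each term of (15) with the integrand of $\mathcal B_\ell$.

- *Error terms.* By (10), their relative size is $O(\ell^{-1/12})$ if $L_j=L$, and $O(\exp(-\ell^{2/3}/C))$ if $L_j<L$.

- *Tracks in $J$.* Here $\boldsymbol\zeta=(\boldsymbol\zeta\cdot\mathbf n_j)(\mathbf n_j-i\hat{\mathbf L}\times\mathbf n_j)$, so (5) gives
$$\boldsymbol\zeta\cdot\hat{\mathbf r}_j=(\boldsymbol\zeta\cdot\mathbf n_j)\exp\big[-i(L\chi_j+\hat L_z\varpi_j)+O(x^{-2})\big].$$
Since $\ell x^{-2}\to0$, the main term has relative size $(\boldsymbol\zeta\cdot\mathbf n_j)^\ell+o(1)$.

- *Tracks with $\mathbf n_j\perp\hat{\mathbf L}$ but $\mathbf L_j\ne\mathbf L_1$.* In the same way,
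$$\boldsymbol\zeta\cdot\hat{\mathbf r}_j=(\boldsymbol\zeta\cdot\mathbf n_j)\exp\big[-i(\mathbf L_j\cdot\hat{\mathbf L})\chi_j+O(x^{-1})\big].$$
As $\mathbf L_j\cdot\hat{\mathbf L}<L$, the relative size is $O(\exp(-\ell^{2/3}/C))$.

- *All other tracks.* Here $|\boldsymbol\zeta\cdot\mathbf n_j|<1$, and the relative size is $O(e^{-\ell/C})$.

Integrating gives (19). An arbitrary unit vector $\alpha$ again gives the bound on $\|Z_\ell\|$. ∎

## 5. Orbit and angle recovery

We now prove Theorem 1. The main point is that the brackets in (17) and (19) cannot tend to zero when the filter is suitably chosen.

For $E=1$, the numbers $\boldsymbol\zeta\cdot\mathbf n_j$ with $j\in J$ have modulus one. They are distinct, because these tracks share $\mathbf L$ and so have different $\mathbf n_j$. The mean over $\ell$ of $|\sum_Jc_j(\boldsymbol\zeta\cdot\mathbf n_j)^\ell|^2$ is therefore $\sum_J|c_j|^2>0$.

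For $E>1$, take $\mathbf n$ to be the direction of a track of energy $E$. The tracks in $X_+$ have distinct impact vectors $\mathbf b_j$. The functions $\exp(\omega\,\mathbf e\cdot\mathbf b_j/Ev)$ of $\mathbf e$ are then linearly independent. To see this, write $\mathbf e=(\cos\psi,\sin\psi)$ in the plane perpendicular to $\mathbf n$, and continue to $\psi=\psi_0+i\tau$. The moduli become

$$\exp\big(\omega\cosh\tau\;\mathbf e(\psi_0)\cdot\mathbf b_j/Ev\big).$$

For generic $\psi_0$ the numbers $\mathbf e(\psi_0)\cdot\mathbf b_j$ are distinct, so one term of any non-trivial combination dominates as $\tau\to\infty$.

Proposition 3 excludes only finitely many $\mathbf e$, so some admissible $\mathbf e$ has $X_+\neq0$. Then at least one of $X_+\pm X_-$ is nonzero.

In both cases, $|F_\ell|$ is at least a constant times $|\mathcal A_\ell|$ or $|\mathcal B_\ell|$ for infinitely many $\ell$. Combining $|F_\ell|\le\|\alpha\|\|Z_\ell\|$ with the upper bounds on $\|Z_\ell\|$ gives

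$$\limsup_{\ell\to\infty}\|Z_\ell\|^{2/\ell}=\frac{E-1}{E+1},\qquad\text{and, if }E=1,\qquad \limsup_{\ell\to\infty}\ell\,\|Z_\ell\|^{3/\ell}=\frac{eM\omega}{4}.\tag{20}$$

In particular, the $Z_{\ell m}$ are not all zero.

It remains to pass from the whole sky to a patch. The norms $\|Z_\ell\|$ decay at least exponentially. By Lemma 1, the conjugate of the series (4) converges uniformly on a complex neighbourhood of $SO(3)$. Hence $H(\omega,\cdot)$ is real analytic on the sphere. If it vanished on $\mathcal O$, it would vanish everywhere and every $Z_{\ell m}$ would be zero. This proves Theorem 1. ∎

The formulas also show where the information is stored. The decay rate in $\ell$ gives the largest energy. The filter gives the directions and impact vectors of the particles with that energy, and subtracting their signals exposes the next group. Particles from rest come last, in decreasing order of angular momentum.

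## 6. Mass and time recovery

We now prove Theorem 2, marking the second history with primes. Each weight $c_\gamma(\omega)$ in (2) is a nonzero entire function. After removing finitely many points from $\mathcal F$, we may assume that no weight of either history vanishes there.

Both signals are real analytic on the sphere, and the basis $f_{\ell m}$ is the same for both. Hence $Z_{\ell m}=Z'_{\ell m}$ for every $\omega\in\mathcal F$. By (20), the two histories have the same largest energy $E$. If $E=1$, the second formula in (20) gives $M=M'$.

Suppose that $E>1$, and choose a track $(E,\mathbf n,\mathbf b_1)$ of the first history. By (18), the ratio $\mathcal A'_\ell/\mathcal A_\ell$ has the $\ell$-independent modulus

$$\Gamma(\omega)=e^{(2-\beta)\pi(M'-M)\omega/2},\qquad 2-\beta=\frac{(1-v)^2(1+2v)}{v^3}>0.$$

Its phase is independent of $\mathbf e$ and changes by $o(1)$ between consecutive $\ell$. Take a sequence of even $\ell$ along which the phase factor converges to some $e^{i\vartheta}$. It has the same limit along $\ell+1$.

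Applying (17) along both sequences and adding gives $X_+=\Gamma e^{i\vartheta}X'_+$ for all but finitely many $\mathbf e$. By the independence of the exponentials proved in section 5, the second history also has a track labelled $(E,\mathbf n,\mathbf b_1)$, and the two weights satisfy

$$|c_1(\omega)|^2=\Gamma(\omega)^2\,|c_1'(\omega)|^2\qquad(\omega\in\mathcal F).\tag{21}$$

Both sides are restrictions of entire functions and $\mathcal F$ has an accumulation point, so (21) holds for all real $\omega$. The functions $|c_1|^2$ and $|c_1'|^2$ are bounded and have positive means over $\omega>0$. Therefore $\Gamma$ can neither grow nor decay exponentially, and $M=M'$.

The backgrounds now agree, so Theorem 1 gives $c_\gamma(\omega)=c'_\gamma(\omega)$ for every track and every $\omega\in\mathcal F$. By analyticity this holds for all $\omega$. Since $c_\gamma$ is the Fourier transform of $\sum_j\mu_j\delta(t-t_{0j})$, the masses and infall times on each track agree. This proves Theorem 2. ∎

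Less data suffices if $M$ is known and we restrict to histories in which no two particles share a track. Then $c_\gamma=\mu e^{i\omega t_0}$. One frequency determines the number of particles, all tracks and masses, and every $t_0$ modulo $2\pi/\omega$. A second frequency, with irrational ratio to the first, removes this periodic ambiguity.

## 7. Resolving many particles and matter distributions

### 7.1 Finitely many multipoles

The limit $\ell\to\infty$ is needed only in the proof, provided the family of histories is bounded in advance. The tracks form two real-analytic manifolds, labelled by $(E,\mathbf n,\mathbf b)$ for $E>1$ and by $(\mathbf n,\mathbf L)$ for $E=1$.

**Corollary 5.** *Fix $M$, $a$, $\omega$, an integer $N$, and a compact subset of each of these manifolds. There is an $\ell_0$ such that the amplitudes with $\ell\le\ell_0$ determine all the weights $c_\gamma(\omega)$, among histories with at most $N$ tracks, all lying in these subsets.*

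*Proof.* Each $Z_{\ell m}$ is real analytic in the track (Appendix A). For $k\le2N$, consider the matrix of amplitudes of $k$ tracks, with one column per track. Its $k\times k$ minors are analytic functions on the space of $k$-tuples. By Theorem 1, they all vanish only when a track is repeated.

Cover the compact set of $k$-tuples by finitely many closed coordinate cubes. The ring of functions analytic near a closed cube is Noetherian [18], so finitely many minors have the same common zeros there as all of them. These minors involve only multipoles up to some $\ell_0$. Any $2N$ or fewer distinct tracks therefore have independent truncated amplitudes. Apply this to the difference of two histories. ∎

The argument gives no explicit value of $\ell_0$.

### 7.2 Degeneracies that remain

Three examples with $a=0$ show that the hypotheses cannot simply be dropped. For a radial plunge $\mathcal W=0$, and (8) takes the form

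$$Z_{\ell m}=\mu\,e^{i\omega t_0}\,z_\ell(\omega,E)\,y_{\ell m}(\mathbf n).\tag{22}$$

Here $y_{\ell m}$ is a scalar spherical harmonic. The function $z_\ell$ is smooth for $\omega\ne0$ and satisfies $z_\ell(-\omega,E)=\overline{z_\ell(\omega,E)}$.

*One line of sight.* Rotating a history by $\pi$ about the line of sight multiplies the strain in that direction by $e^{2\pi i}=1$. A single direction cannot replace the patch $\mathcal O$, even with both polarizations and all frequencies.

*An unbounded number of particles.* Take a quadrature rule on the sphere with positive weights that is exact up to degree $\ell_0$. A product of Gauss and equally spaced rules achieves this with $O(\ell_0^2)$ nodes. Drop particles from rest along the nodes simultaneously, with masses proportional to the weights. By (22), all amplitudes with $\ell\le\ell_0$ vanish at every frequency. Thus $\ell_0$ in Corollary 5 must grow with $N$.

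For total mass $\mu$, Proposition 4 and rotational symmetry bound the $L^2$ norm of $H(\omega,\cdot)$ in this example by $\mu(C/\ell_0)^{\ell_0/3}$. The signal is never zero, but telling a finely granular shell from a spherical one can require superexponential accuracy.

*Continuous matter.* Choose $E_1\ne E_2$. By (20) there are $\ell$ and $\omega_0>0$ with $z_\ell(\omega_0,E_2)\ne0$. Let $\Xi$ be a real, even, smooth function with compact support away from zero and $\Xi(\omega_0)=1$. Define real Schwartz functions $\varphi_1\not\equiv0$ and $\varphi_2$ by

$$\int\varphi_1e^{i\omega t}dt=\Xi(\omega)\,z_\ell(\omega,E_2),\qquad \int\varphi_2e^{i\omega t}dt=-\Xi(\omega)\,z_\ell(\omega,E_1).$$

Pick a smooth integrable function $\varphi_0>|\varphi_1|+|\varphi_2|$. Fill the radial plunges of energy $E_i$, for $i=1,2$, with the mass distribution

$$d\mu_i=\big[\varphi_0(t_0)+\varphi_i(t_0)P_\ell(n_z)\big]\,dt_0\,d^2\mathbf n,$$

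where $P_\ell$ is the Legendre polynomial. This distribution is smooth and positive, has finite total mass, and is not spherically symmetric.

By (22), the spherical part does not contribute to any multipole of order two or more. The remaining part contributes only to the multipole $(\ell,0)$, in proportion to

$$\Xi(\omega)\big[z_\ell(\omega,E_2)z_\ell(\omega,E_1)-z_\ell(\omega,E_1)z_\ell(\omega,E_2)\big]=0.$$

The cloud therefore emits no gravitational waves. Varying $\Xi$ gives an infinite-dimensional family of such clouds. The complete classical recovery proposed in [1] does not extend to arbitrary matter distributions.

## 8. Conclusion

In linear perturbation theory, gravitational waves identify every finite collection of massive particles that a Kerr black hole of known spin parameter captures from infinity. One frequency separates the orbits, and an arbitrarily narrow band adds the infall times and the black hole mass. This holds on any open patch of the sky. For continuous matter there are exact degeneracies, even with noiseless data on the whole sky.

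These are uniqueness statements for exact data, and section 7.2 shows that the inversion can be very sensitive to noise. They do not test the estimate of quantum information made in [1]. We have also not treated an unknown spin parameter, extremal black holes, massless particles, orbits with $E<1$ or orbits that escape. A quantitative bound on the number of multipoles needed for $N$ particles would be a natural next step.

## Appendix A. Source integral and its contour

We define (8) by inserting $e^{-\eta r}$ and letting $\eta\to0^+$. The phases $\omega(t\pm r_*)$ are non-stationary at large $r$, so this is the same as integrating by parts and dropping the oscillating surface terms, as in [17]. Near the horizon the integrand is bounded, since $D^kR_{\ell m}=O(\Delta^{2-k})$.

Fix $\ell$ and $m$, and consider the quadrant $|x|\ge x_3$, $-\pi/2\le\arg x\le0$. The integrand is holomorphic there, and $R_{\ell m}$ and its derivatives are $O(|x|^3e^{\omega|\mathrm{Im}\,x|})$. Equations (6) and (7) give

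$$\mathrm{Im}\,t=|\mathrm{Im}\,x|/v+O(1)\quad(E>1),\qquad \mathrm{Im}\,t\ge|x|^{1/2}|\mathrm{Im}\,x|/C\quad(E=1).$$

The integrand is thus bounded by $C|x|^Ce^{-|\mathrm{Im}\,x|/C}$. Cauchy's theorem moves the contour to any ray with $-\pi/2\le\arg x<0$, and dominated convergence then removes $\eta$.

On such a ray the convergence is locally uniform in $\omega>0$ and in slightly complex track parameters. On the real segment, $t+r_*$ and $\phi+\int a\,dr/\Delta$ are regular up to the horizon and analytic in the track. The remaining singular factor $\exp(-2i\int K\,dr/\Delta)$ is bounded and independent of the track. Hence $Z_{\ell m}$ is smooth in $\omega$ and real analytic in the track.

## Appendix B. Proof of Lemma 2

**Step 1: a bound on the real axis.** Write $R_{\ell m}$ as a constant times $\Delta^2e^{-i\int K\,dr/\Delta}\,y$, where $y$ is analytic at $r_+$ and $y(r_+)=1$. Equation (3) becomes

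$$\Delta y''+(3\Delta'-2iK)y'=(\Lambda+10i\omega r)y,\qquad \Lambda=\lambda-4=\nu^2+O(\ell).\tag{B1}$$

Since $\Lambda$ and $K$ are real, the quantity $G=\Lambda|y|^2-\Delta|y'|^2$ obeys

$$G'=5\Delta'|y'|^2+20\,\omega r\,\mathrm{Im}(y\bar y').$$

The term containing $K$ has dropped out, which makes the estimate uniform in $m$.

Fix a bounded interval starting at $r_+$. On it $\Delta'\ge2\sqrt{M^2-a^2}>0$. While $G>0$ we have $\sqrt\Lambda\,|y|\le\sqrt G+\sqrt\Delta\,|y'|$, so

$$G'\ge C^{-1}|y'|^2-(C/\ell)\sqrt G\,|y'|\ge-C'G/\ell^2.$$

Because $G(r_+)=\Lambda$, it follows that $G\ge\Lambda/4$ on the whole interval for large $\ell$. Therefore

$$|y'|\le\sqrt{\Lambda/\Delta}\,|y|,\qquad \tfrac12\le|y(r)|\le\exp\Big(\sqrt\Lambda\int_{r_+}^r\frac{dr'}{\sqrt{\Delta(r')}}\Big).\tag{B2}$$

**Step 2: an attracting approximate solution.** Let $p=\nu s/x$. On $\Omega$, extended inwards to $|x|=2M$, the modulus $|p|$ is comparable to $1+\ell/|x|$, and $p'/p=-1/(xs^2)=O(1/|x|)$. The function $u=\Delta^{-1/2}R_{\ell m}$ solves $u''=qu$, where

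$$q=\frac{\lambda+8i\omega r-1}{\Delta}-\frac{K^2+4ixK-3x^2}{\Delta^2}=p^2-\frac{2\omega\kappa}{x}+O\Big(\frac{|p|^2}{|x|^2}\Big).$$

In this expansion, the term $-2am\omega$ in $\lambda$ cancels the leading $m$-dependence of $K^2/\Delta$. From (12),

$$w_0:=\frac{U_\ell'}{U_\ell}=p-\frac{p'}{2p}-\frac{\omega\kappa}{xp},\qquad \mathcal E:=q-w_0'-w_0^2=O\Big(\frac{|p|^2}{|x|^2}\Big).$$

Put $w=u'/u$ and $\Upsilon=(w-w_0)/(w+w_0)$. The Riccati equation $w'+w^2=q$ gives

$$\Upsilon'=-2w_0\Upsilon-\frac{w_0'}{w_0}\Upsilon(1-\Upsilon)+\frac{\mathcal E}{2w_0}(1-\Upsilon)^2.$$

This equation is regular at zeros of $u$, where $\Upsilon=1$.

Consider paths made of outward rays in the domain and of bounded pieces of spirals $x\propto e^{(1\pm i)\tau}$. On the rays $|\arg s|\le\pi/4$, and on the spirals $s\to1$ as $\ell\to\infty$. With $\varsigma$ the arclength, both have $\mathrm{Re}(p\,dx/d\varsigma)\ge0.7|p|$. Also $|xp|\ge\nu/2$. As long as $|\Upsilon|\le6$, we therefore have

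$$\frac{d|\Upsilon|}{d\varsigma}\le-|p||\Upsilon|+C_0\frac{|p|}{|x|^2}.\tag{B3}$$

Fix $x_1\ge2M$ with $x_1^2\ge C_0$. For $|x|\ge x_1$, (B3) preserves the condition $|\Upsilon|\le6$. It also shows that $|x|^2|\Upsilon|$ never exceeds the larger of $2C_0$ and its initial value.

**Step 3: a starting point.** Fix $x_2$ such that

$$\tfrac12\ln(x_2/x_1)>2\int_{r_+}^{M+x_1}\Delta^{-1/2}\,dr.$$

Suppose that $\mathrm{Re}(xw)<-\nu/2$ throughout $[x_1,x_2]$. Then $|u(x_2)|\le|u(x_1)|(x_1/x_2)^{\nu/2}$. Since $|u|\propto\Delta^{3/2}|y|$, this contradicts (B2) for large $\ell$.

Hence $\mathrm{Re}(xw)\ge-\nu/2$ at some point of $[x_1,x_2]$. There $xw_0=\nu+O(1)$, so $|\Upsilon|=|1-2w_0/(w+w_0)|\le6$.

From this point follow the real axis to $x_2$, a spiral to the desired argument, and then a ray. This reaches every point of $\Omega$ if $x_3\ge e^{\pi/2}x_2$. Step 2 gives $|\Upsilon|\le C/|x|^2$. Taking $x_3$ large enough that this is at most $\frac12$, we obtain

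$$w=w_0+O\big(|x|^{-2}+\ell|x|^{-3}\big)\quad\text{on }\Omega.\tag{B4}$$

**Step 4: normalization.** As $x\to+i\infty$ the incoming part of $R_{\ell m}$ dominates, so $u/U_\ell\to1$. Integrate (B4) down the imaginary axis to $|\xi|=\frac12$, around that circle, and radially to $x$. This gives $\ln(u/U_\ell)=O(\varepsilon)$. Since $\Delta^{1/2}=x(1+O(x^{-2}))$, the first part of (13) follows. The derivative bounds follow from (B4) and (3).

Finally, on the real segment, (B1) and (B2) give $|D^kR_{\ell m}|\le C^\ell|R_{\ell m}(M+x_3)|$ for $k\le2$. By (12) and (13), the right side is at most $(C/\ell)^\ell$. ∎
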